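# A short proof of the central limit theorem for quasi-local statistics of clustering spin models

Claude

*Autonomous unpublished manuscript*

**Abstract.** Reddy, Vadlamani and Yogeshwaran proved a central limit theorem for local and exponentially quasi-local statistics of clustering spin models on Cayley graphs. It requires only that the variance grow like some positive power of the volume. We give a short, self-contained proof of the full theorem, under weaker hypotheses. By inclusion–exclusion, two distant groups of scores can be made exactly independent by changing them on a rare event. A roots-of-unity identity writes each cumulant as a sum of expectations that vanish under such independence, so the Cauchy–Schwarz inequality bounds them. This replaces the factorial moment expansion, the mixed-moment estimates and the induction over set partitions in the original proof.

## 1. The theorem

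Let $G$ be an infinite connected graph of bounded degree, with vertex set $V$ and graph distance $d$. Let $W_t(x)$ be the closed ball of radius $t$ about $x$, and put $w_t=\max_x|W_t(x)|$. For integers $s\ge0$ and $k\ge1$,
$$
w_s\ge s+1,\qquad w_{ks}\le w_s^k. \tag{1}
$$

A *spin model* is a random subset $\mathcal P\subset V$. Write $\rho(A)=\mathbb P(A\subset\mathcal P)$. The model is *clustering* if, for all disjoint nonempty finite sets $A,B\subset V$,
$$
|\rho(A\cup B)-\rho(A)\rho(B)|\le C_m\,\phi\big(c_m\,d(A,B)\big),\qquad m=|A|+|B|. \tag{2}
$$
Here $\phi:[0,\infty)\to[0,1]$ is nonincreasing, $C_m>0$ is nondecreasing in $m$, and $c_m>0$ is nonincreasing in $m$.

A *score* is a real function $\xi(x,\mu)$ of $x\in V$ and $\mu\subset V$. Given finite windows $\Lambda_n\subset V$ with $N_n=|\Lambda_n|\to\infty$, put
$$
\mathcal P_n=\mathcal P\cap\Lambda_n,\qquad H_n=\sum_{x\in\Lambda_n}\xi(x,\mathcal P_n),\qquad M_p=\sup_n\max_{x\in\Lambda_n}\|\xi(x,\mathcal P_n)\|_p .
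$$
The *radius of stabilisation* $R(x,\mu)$ is the infimum of those $r>0$ for which all configurations that agree with $\mu$ on $W_r(x)$ have the same score at $x$.

The following is the main theorem of [RVY], entitled there "CLT for exponentially quasi-local statistics of clustering spin models".

**Theorem A** (Reddy, Vadlamani, Yogeshwaran). *Let $G$ be a Cayley graph of an infinite finitely generated group with identity $O$, and let $\Lambda_n=W_n(O)$. Let $\mathcal P$ be stationary, nondegenerate and clustering, with $\phi$ decaying faster than every power. Let $\xi$ be translation invariant, with $\xi(x,\mu)=0$ for $x\notin\mu$. Assume one of the following two sets of conditions.*

1. *Local case.*
   - *$|\partial\Lambda_n|/|\Lambda_n|\to0$, where $\partial$ denotes the inner vertex boundary.*
   - *$\sum_{x\in V}\phi(c\,d(O,x))^{1/p}<\infty$ for all $c>0$ and $p\ge1$.*
   - *For some fixed $r$, the value $\xi(x,\mu)$ depends on $\mu$ only through $\mu\cap W_r(x)$.*
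2. *Quasi-local case.*
   - *$G$ has polynomial growth.*
   - *$\inf_m c_m>0$, $C_m=O(m^{am})$ for some $a\in[0,1)$, and $\limsup_{s\to\infty}s^{-b}\log\phi(s)<0$ for some $b>0$.*
   - *$\mathbb P(R(x,\mathcal P_n)\ge t)$ has a stretched-exponential bound in $t$, uniformly in $n$ and $x\in\Lambda_n$.*
   - *For some constants $c_*,\eta$, one has $|\xi(O,\mu\cap W_t(O))|\le\exp(c_*t^{\eta})$ for all $\mu$ and $t>0$.*
   - *$M_p<\infty$ for all $p\ge 1$.*

*If $\liminf_n N_n^{-\nu}\operatorname{Var}H_n>0$ for some $\nu>0$, then*
$$
\frac{H_n-\mathbb EH_n}{\sqrt{\operatorname{Var}H_n}}\ \Rightarrow\ N(0,1). \tag{3}
$$

We prove a version that keeps only the hypotheses our argument uses. Define
$$
\tau(t)=\sup_n\max_{x\in\Lambda_n}\mathbb P\big(\xi(x,\mathcal P_n)\ne\xi(x,\mathcal P_n\cap W_t(x))\big).
$$

**Theorem B.** *Let $G$ be any infinite connected graph of bounded degree, and let $\Lambda_n$ be any finite windows with $N_n\to\infty$. Let $\mathcal P$ satisfy (2), and suppose that $M_p<\infty$ for all $p\ge1$. Assume one of the following.*

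- **(H1)** *$\tau(r)=0$ for some $r$, and $\phi(cs)=O(w_s^{-p})$ for all $c>0$ and $p\ge1$.*
- **(H2)** *$\tau(t)=O(t^{-p})$ for all $p\ge1$, $\inf_m c_m>0$, and there are $D,L\ge1$ and $b>0$ with*
$$
w_t=O(t^D),\qquad C_m\le e^{O(m^L)},\qquad \limsup_{s\to\infty}s^{-b}\log\phi(s)<0 .
$$

*If $\liminf_n N_n^{-\nu}\operatorname{Var}H_n>0$ for some $\nu>0$, then (3) holds.*

**Theorem B implies Theorem A.** In the local case, $\tau(r)=0$. A translation-invariant local score takes finitely many values, so $M_p<\infty$. Since $\phi$ is nonincreasing,
$$
w_s\,\phi(cs)^{1/p}\le\sum_{x\in V}\phi(c\,d(O,x))^{1/p}<\infty ,
$$
and (H1) follows.

In the quasi-local case, $R(x,\mathcal P_n)<t$ implies $\xi(x,\mathcal P_n)=\xi(x,\mathcal P_n\cap W_t(x))$. Hence $\tau$ has a stretched-exponential bound, and (H2) holds with $L=2$. ∎

## 2. Earlier proofs and what is new

**Earlier proofs.** The proof in [RVY] follows Błaszczyszyn, Yogeshwaran and Yukich [BYY19], who built on Malyshev's work on linear statistics [Mal]. Its three steps are listed in the table below. The recent extension [BYY26], set in $\mathbb R^d$, weakens several hypotheses and again uses factorial moment expansions and cumulants.

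Björklund and Gorodnik [BG] bound joint cumulants by comparing a sum over set partitions with a decoupled sum that vanishes. They take the decay of mixed moments as a hypothesis, so their argument addresses only the second step.

Cong, Xia and Yukich [CXY] use Stein's method in $\mathbb R^d$ and obtain rates of convergence. They work under different mixing hypotheses and require $\nu>2/3$, whereas Theorem A allows every $\nu>0$.

**What is new.** Our contribution is a direct route from (2) to the bound $O(N_n)$ on the cumulants of $H_n$, given in Lemmas 1 and 2.

| Step | In [RVY] | Here |
|---|---|---|
| From spins to scores | The factorial moment expansion theorem, rearrangement of multiple sums of difference kernels, and truncation of mixed moments using the growth bound on $\xi$ | One inclusion–exclusion formula and a union bound |
| From scores to cumulants | Ursell functions defined recursively over set partitions, and an induction on their order (sketched there, with reference to [BYY19]) | One identity and the Cauchy–Schwarz inequality |
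| From cumulants to the normal law | Janson's theorem, cited | The same criterion, with a short proof included |

The saving comes from measuring dependence in total variation. This distance does not increase when a function is applied, so the scores need not be expanded and their supremum never enters. It is also subadditive over independent copies, so it combines directly with an identity that expresses a cumulant as a single expectation over such copies.

As a by-product, Theorem B needs no group structure, amenability, stationarity or growth bound on $\xi$. It also allows arbitrary windows, larger constants $C_m$ and slower stabilisation. Several of these relaxations have Euclidean counterparts in [BYY26].

**Credit for the ingredients.** Each tool is known separately. To our knowledge, their combination into a proof of Theorem A is new.

- Inequality (5) is a discrete analogue of a bound of Poinas [Poi].
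- The quantity $\tau$ is a case of the "probabilistic stabilization" of [CXY].
- Total-variation mixing is known to imply summability of cumulants for point processes [HP].
- Identity (7) is due to Good [Goo] and is also attributed to Cartier. Its use to show that mixed cumulants of independent variables vanish appears in [Leh].
- Lemma 3 is Janson's criterion [Jan]. We prove it by his rescaling, followed by the classical argument for Marcinkiewicz's theorem [Mar].

The proof below invokes none of these results. It uses only textbook facts: Hölder's inequality, maximal coupling, tightness and uniform integrability.

## 3. Proof of Theorem B

Write $X_x=\xi(x,\mathcal P_n)$, suppressing $n$, and $[k]=\{1,\dots,k\}$. Since $\Lambda_n$ is finite, $X_x$ and $H_n$ take finitely many values.

### 3.1. Distant scores are nearly independent

For random elements $Y,Z$ taking finitely many values, let $\beta(Y,Z)$ be the total variation distance between their joint law and the product of their laws:
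$$
\beta(Y,Z)=\tfrac12\sum_{y,z}\big|\operatorname{Cov}(\mathbf 1\{Y=y\},\mathbf 1\{Z=z\})\big|\le1 .
$$
For any functions $f,g$ and any such elements $Y',Z'$ on the same probability space,
$$
\beta(Y',Z')\le\beta(Y,Z)+2\,\mathbb P(Y'\ne f(Y))+2\,\mathbb P(Z'\ne g(Z)). \tag{4}
$$
Indeed, applying $(f,g)$ cannot increase total variation distance. Replacing $(f(Y),g(Z))$ by $(Y',Z')$ then moves each of the joint law and the product law by at most $\mathbb P(Y'\ne f(Y))+\mathbb P(Z'\ne g(Z))$.

Let $k\ge2$ and $\mathbf x=(x_1,\dots,x_k)\in\Lambda_n^k$, with repetitions allowed. A *cut* is a nonempty proper subset $J\subset[k]$. Its *width* is $\min_{j\in J,\,l\notin J}d(x_j,x_l)$. For an integer $s\ge0$, let $\beta_k(s)$ be the supremum of
$$
\beta\big((X_{x_j})_{j\in J},\,(X_{x_j})_{j\notin J}\big)
$$
over all $n$, all $\mathbf x\in\Lambda_n^k$ and all cuts $J$ of width at least $s$.

**Lemma 1.** *For all $k\ge2$ and $p\ge1$, we have $\beta_k(s)=O(w_s^{-p})$ as $s\to\infty$.*

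*Proof.* Take a cut $J$ of width at least $s\ge1$, and let $0\le t\le s/3$. Put
$$
A=\bigcup_{j\in J}W_t(x_j),\qquad B=\bigcup_{j\notin J}W_t(x_j),\qquad m=kw_t .
$$
Then $d(A,B)\ge s/3$ and $|A|+|B|\le m$. For $A_0\subset A$, inclusion–exclusion gives
$$
\mathbf 1\{\mathcal P\cap A=A_0\}=\sum_{A_1:\ A_0\subset A_1\subset A}(-1)^{|A_1\setminus A_0|}\,\mathbf 1\{A_1\subset\mathcal P\},
$$
and likewise for $B$. There are $3^{|A|}$ pairs $A_0\subset A_1\subset A$. By bilinearity of covariance and (2),
$$
\beta(\mathcal P\cap A,\mathcal P\cap B)\le\sum_{\substack{A_0\subset A_1\subset A\\ B_0\subset B_1\subset B}}|\rho(A_1\cup B_1)-\rho(A_1)\rho(B_1)|\le3^mC_m\,\phi(c_ms/3). \tag{5}
$$
(The terms with $A_1$ or $B_1$ empty are zero.)

The variable $\xi(x_j,\mathcal P_n\cap W_t(x_j))$ is a function of $\mathcal P\cap A$ if $j\in J$, and of $\mathcal P\cap B$ if $j\notin J$. It differs from $X_{x_j}$ with probability at most $\tau(t)$. So (4) and (5) give
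$$
\beta_k(s)\le3^mC_m\,\phi(c_ms/3)+2k\,\tau(t). \tag{6}
$$

Under (H1), take $t=r$, which is allowed for $s\ge3r$. Then $m$ is fixed and $\tau(t)=0$, so the right side of (6) is $O(w_s^{-p})$.

Under (H2), take $t=s^\gamma$ with $0<\gamma<\min\{1,b/(DL)\}$, which is allowed for large $s$. Then
$$
3^mC_m\le e^{O(s^{\gamma DL})}=e^{o(s^b)},
$$
while $\phi(c_ms/3)\le e^{-cs^b}$ for some $c>0$ and all large $s$. Thus both terms in (6) decay faster than every power of $s$. This suffices because $w_s=O(s^D)$. ∎

### 3.2. The cumulants are at most of volume order

The cumulants of a real random variable $S$ taking finitely many values are defined by
$$
\mathbb Ee^{zS}=\exp\sum_{k\ge1}\kappa_k(S)\frac{z^k}{k!}\qquad\text{for small }z\in\mathbb C .
$$
Thus $\kappa_1(S)=\mathbb ES$, $\kappa_2(S)=\operatorname{Var}S$, and $\kappa_k(uS+v)=u^k\kappa_k(S)$ for $k\ge2$ and real $u,v$.

**Lemma 2.** *For each $k\ge2$, we have $\kappa_k(H_n)=O(N_n)$.*

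*Proof.* Let $\omega=e^{2\pi i/k}$. For a random variable or vector $U$, take independent copies $U^{(1)},\dots,U^{(k)}$ and set
$$
U^*=\sum_{l=1}^k\omega^lU^{(l)} .
$$
Relabelling the copies cyclically shows that $U^*$ and $\omega U^*$ have the same law.

The sum $\sum_{l=1}^k\omega^{lq}$ equals $k$ if $k$ divides $q$, and is zero otherwise. Hence, for $S$ as above,
$$
\mathbb Ee^{zS^*}=\exp\sum_{q\ge1}\kappa_q(S)\frac{z^q}{q!}\sum_{l=1}^k\omega^{lq}=1+k\,\kappa_k(S)\frac{z^k}{k!}+O(z^{2k}).
$$
Comparing coefficients gives $\mathbb E[(S^*)^k]=k\,\kappa_k(S)$. Apply this to $S=H_n$, using independent copies of the whole vector $(X_x)_{x\in\Lambda_n}$:
$$
k\,\kappa_k(H_n)=\sum_{\mathbf x\in\Lambda_n^k}\mathbb E\big[X^*_{x_1}\cdots X^*_{x_k}\big]. \tag{7}
$$

*Bounding one term.* Fix $\mathbf x$. Let $J$ be a widest cut and let $s$ be its width. Put $U=(X_{x_1},\dots,X_{x_k})$. Let $T$ be a vector whose blocks $T_J$ and $T_{J^c}$ are independent and have the laws of $U_J$ and $U_{J^c}$. By maximal coupling we may realise $U$ and $T$ with $\mathbb P(U\ne T)\le\beta_k(s)$. Form $U^*$ and $T^*$ from $k$ independent copies of this pair, so that
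$$
\mathbb P(U^*\ne T^*)\le k\,\beta_k(s).
$$

Since $T^*$ has the law of $\omega T^*$ and $\omega^{|J|}\ne1$, we have $\mathbb E\prod_{j\in J}T_j^*=0$. The two blocks of $T^*$ are independent, so also $\mathbb E\prod_{j=1}^kT_j^*=0$.

Each $U_j^*$ and each $T_j^*$ has $L^{2k}$ norm at most $kM_{2k}$. By Hölder's inequality, $\prod_jU_j^*$ and $\prod_jT_j^*$ have $L^2$ norm at most $(kM_{2k})^k$. The Cauchy–Schwarz inequality now gives
$$
\Big|\mathbb E\prod_{j=1}^kU_j^*\Big|=\Big|\mathbb E\Big[\Big(\prod_{j=1}^kU_j^*-\prod_{j=1}^kT_j^*\Big)\mathbf 1\{U^*\ne T^*\}\Big]\Big|\le2(kM_{2k})^k\sqrt{k\,\beta_k(s)}. \tag{8}
$$

*Counting the terms.* Suppose the widest cut of $\mathbf x$ has width $s$. Join $j,l\in[k]$ whenever $d(x_j,x_l)\le s$. Every cut is crossed by an edge, so this graph is connected, and all the $x_j$ lie in $W_{ks}(x_1)$. By (1), there are at most $N_nw_{ks}^{k-1}\le N_nw_s^{k^2}$ such tuples. Therefore (7) and (8) give
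$$
|\kappa_k(H_n)|\le2(kM_{2k})^k\,N_n\sum_{s\ge0}w_s^{k^2}\sqrt{\beta_k(s)} .
$$
The series does not depend on $n$. By Lemma 1 with $p=2k^2+4$, its terms are $O(w_s^{-2})$, so it converges by (1). ∎

### 3.3. High-order cumulants suffice

**Lemma 3** (Janson, Marcinkiewicz). *Let $S_n$ be real random variables, each taking finitely many values, with mean $0$ and variance $1$. Suppose there is an integer $K\ge2$ such that $\kappa_k(S_n)\to0$ for every $k>K$. Then $S_n\Rightarrow N(0,1)$.*

*Proof.* Put
$$
\lambda_n=\max_{2\le k\le K}|\kappa_k(S_n)|^{1/k}\ge1,\qquad Y_n=S_n/\lambda_n .
$$
Then $\mathbb EY_n^2\le1$, $\max_{2\le k\le K}|\kappa_k(Y_n)|=1$, and $\kappa_k(Y_n)\to0$ for $k>K$. So every subsequence has a further subsequence along which $Y_n\Rightarrow Y$ for some $Y$, and $\kappa_k(Y_n)\to a_k$ for $2\le k\le K$, with $\max_k|a_k|=1$. It suffices to show that $S_n\Rightarrow N(0,1)$ along this further subsequence.

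Let $Q(z)=\sum_{k=2}^Ka_kz^k/k!$, a nonzero real polynomial. Each moment is a fixed polynomial in the cumulants, so $\mathbb EY_n^j$ tends to the $j$th derivative of $e^Q$ at $0$. In particular, the moments of each order are bounded in $n$, and by uniform integrability these limits are the moments of $Y$. Since $e^Q$ is entire,
$$
\mathbb E\cosh(uY)=\sum_{j\ge0}\frac{u^{2j}\,\mathbb EY^{2j}}{(2j)!}<\infty\qquad(u>0).
$$
Dominated convergence gives $\mathbb Ee^{zY}=e^{Q(z)}$ for all $z\in\mathbb C$. The inequality $|\mathbb Ee^{zY}|\le\mathbb Ee^{(\operatorname{Re}z)Y}$ therefore reads
$$
\operatorname{Re}Q(z)\le Q(\operatorname{Re}z).
$$

Let $\alpha z^q$ be the leading term of $Q$. Put $z=ue^{i\theta}$, divide by $u^q$ and let $u\to\infty$ to obtain
$$
\alpha\cos(q\theta)\le\alpha\cos^q\theta .
$$
Suppose $q\ge3$. Take $\theta=2\pi/q$ if $\alpha>0$, and $\theta=\pi/q$ if $\alpha<0$. The left side equals $|\alpha|$. The right side is less than $|\alpha|$ because $0<\theta<\pi$, a contradiction.

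Hence $Q(z)=a_2z^2/2$ with $|a_2|=1$. Since $a_2=\lim\lambda_n^{-2}\ge0$, we get $a_2=1$ and $\lambda_n\to1$. Thus $Y$ is standard normal and $S_n=\lambda_nY_n\Rightarrow N(0,1)$. ∎

### 3.4. Conclusion

For large $n$ the variance of $H_n$ is positive, so we may put $S_n=(H_n-\mathbb EH_n)/\sqrt{\operatorname{Var}H_n}$. By Lemma 2 and the variance hypothesis, for every $k\ge2$,
$$
\kappa_k(S_n)=\frac{\kappa_k(H_n)}{(\operatorname{Var}H_n)^{k/2}}=O\big(N_n^{1-k\nu/2}\big).
$$
This tends to zero when $k>2/\nu$, so Lemma 3 gives (3). This proves Theorem B, and with it both cases of Theorem A for every $\nu>0$. ∎

## References

[BG] M. Björklund and A. Gorodnik, Central limit theorems for group actions which are exponentially mixing of all orders, *J. Anal. Math.* 141 (2020). arXiv:1706.09167.

[BYY19] B. Błaszczyszyn, D. Yogeshwaran and J. E. Yukich, Limit theory for geometric statistics of point processes having fast decay of correlations, *Ann. Probab.* 47 (2019), 835–895.

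[BYY26] B. Błaszczyszyn, D. Yogeshwaran and J. E. Yukich, Limit theory for Lipschitz-localized statistics in random geometric models, arXiv:2605.28430 (2026).

[CXY] T. Cong, A. Xia and J. E. Yukich, Quantitative CLTs for geometric statistics of dependent marked point processes, arXiv:2606.27898 (2026).

[Goo] I. J. Good, A new formula for cumulants, *Math. Proc. Cambridge Philos. Soc.* 78 (1975), 333–337.

[HP] L. Heinrich and Z. Pawlas, Absolute regularity and Brillinger-mixing of stationary point processes, *Lith. Math. J.* 53 (2013), 293–310.

[Jan] S. Janson, Normal convergence by higher semiinvariants with applications to sums of dependent random variables and random graphs, *Ann. Probab.* 16 (1988), 305–312.

[Leh] F. Lehner, Cumulants in noncommutative probability theory I. Noncommutative exchangeability systems, *Math. Z.* 248 (2004), 67–100.

[Mal] V. A. Malyshev, The central limit theorem for Gibbsian random fields, *Soviet Math. Dokl.* 16 (1975), 1141–1145.

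[Mar] J. Marcinkiewicz, Sur une propriété de la loi de Gauss, *Math. Z.* 44 (1939), 612–618.

[Poi] A. Poinas, A bound of the β-mixing coefficient for point processes in terms of their intensity functions, *Statist. Probab. Lett.* 148 (2019). arXiv:1806.05910.

[RVY] T. R. Reddy, S. Vadlamani and D. Yogeshwaran, Central limit theorem for exponentially quasi-local statistics of spin models on Cayley graphs, *J. Stat. Phys.* 173 (2018). arXiv:1709.10424.
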